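\documentclass[12pt,oneside,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The typical size of the Hurwitz zeta function]{The typical size of the Hurwitz zeta function on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the typical size of $\zeta(1/2+it,\alpha)$ for every shift $\alpha$. For almost all $t\in[T,2T]$ it is $(\log T)^{\kappa+o(1)}$, where $\kappa\in[0,1/2]$ is given explicitly by the rational approximations to $\alpha$. For fixed irrational $\alpha$, the function $\log|\zeta(1/2+it,\alpha)|$ has normal order $\frac12\log\log t$ if and only if $\|q\alpha\|\geq\exp(-q^{1+o(1)})$. Rational shifts with denominator $(\log T)^\theta$ undergo a freezing transition at $\theta=1$. Along the way, we obtain stable limit laws just to the right of the critical line. All results are unconditional.
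\end{abstract}

\maketitle

\section{Introduction}

The typical size of the Riemann zeta function on the critical line is described by Selberg's central limit theorem \cite{selberg}: for $t\in[T,2T]$, the quantity $\log|\zeta(1/2+it)|$ is approximately Gaussian with mean $0$ and variance $\frac12\log\log T$. In particular $|\zeta(1/2+it)|=(\log T)^{o(1)}$ for almost all $t$, although the root mean square is $\sqrt{\log T}$.

We consider the same question for the Hurwitz zeta function, the meromorphic continuation of
\begin{equation*}
\zeta(s,\alpha)=\sum_{n=0}^\infty\frac1{(n+\alpha)^s}\qquad(0<\alpha\leq1).
\end{equation*}
By work of Rane \cite{rane}, its root mean square is asymptotic to $\sqrt{\log T}$ for every $\alpha$. Its typical size, however, depends on $\alpha$. For a reduced fraction $a/q$ we have
\begin{equation}\label{eqn:decomp}
\zeta(s,a/q)=\frac{q^s}{\varphi(q)}\sum_{\chi\bmod q}\ov\chi(a)L(s,\chi).
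\end{equation}
When $q$ is fixed, the joint central limit theorem of Selberg \cite{selberg} and of Bombieri and Hejhal \cite{bh} shows that one term usually dominates, and the typical size is again $(\log T)^{o(1)}$.

Irrational shifts behave differently. Heap and Sahay \cite{hs} proved that if $\alpha$ is irrational with irrationality exponent less than $3$, then the $2k$th moment has order $T(\log T)^k$ for $0\leq k\leq2$. For such $\alpha$, it follows that $|\zeta(1/2+it,\alpha)|\asymp\sqrt{\log T}$ for a positive proportion of $t$. On this evidence they conjectured a complex Gaussian limit law for suitable irrational shifts.

These results leave two questions open. For which $\alpha$ is $(\log T)^{1/2+o(1)}$ the size for \emph{almost all} $t$? What happens for the other shifts? We answer both. The Gaussian limit law on the critical line is a finer statement, and we do not prove it.

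Throughout, we write $L=\log T$ and $\lambda=\log\log T$. We say that a statement holds for \emph{almost all} $t$ if it fails on a subset of $[T,2T]$ of measure $o(T)$. Define
\begin{equation*}
f(\theta)=\begin{cases}\sqrt\theta-\theta/2&\text{if }0\leq\theta\leq1,\\ 1/2&\text{if }1\leq\theta\leq\infty,\end{cases}
\end{equation*}
and
\begin{equation}\label{def:kappa}
\kappa(T,\alpha)=\inf_{a/q}\ \max\left\{f\Big(\frac{\log q}{\lambda}\Big),\ \frac{\log\log(e+T|\alpha-a/q|)}{2\lambda}\right\},
\end{equation}
where $a/q$ runs over the reduced fractions in $(0,1]$. Note that $0\leq\kappa(T,\alpha)\leq1/2$.

\begin{theorem}\label{thm:main}
Fix $\alpha_0>0$ and $\eps>0$. Uniformly for $\alpha_0\leq\alpha\leq1$, we have
\begin{equation*}
(\log T)^{\kappa(T,\alpha)-\eps}\leq\left|\zeta\left(\tfrac12+it,\alpha\right)\right|\leq(\log T)^{\kappa(T,\alpha)+\eps}
\end{equation*}
for almost all $t$, as $T\to\infty$.
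\end{theorem}

For example, if $\alpha=a/q$ and $q=(\log T)^{\theta+o(1)}$, then the typical size is $(\log T)^{f(\theta)+o(1)}$. No average over $a$ is needed. For a fixed irrational shift, put
\begin{equation*}
\omega(\alpha)=\limsup_{q\to\infty}\frac{\log\log(1/\|q\alpha\|)}{\log q}\in[0,\infty],
\end{equation*}
where $\|\cdot\|$ denotes the distance to the nearest integer.

\begin{theorem}\label{thm:fixed}
Let $0<\alpha<1$ be irrational. The limit points of $\kappa(T,\alpha)$ as $T\to\infty$ form the interval $[f(1/\omega(\alpha)),1/2]$. In particular,
\begin{equation*}
\left|\zeta\left(\tfrac12+it,\alpha\right)\right|=(\log t)^{1/2+o(1)}
\end{equation*}
as $t\to\infty$ in a set of density one if and only if $\omega(\alpha)\leq1$.
\end{theorem}

The condition $\omega(\alpha)\leq1$ holds for every irrational that is not a Liouville number, so for every algebraic irrational. It also holds for many Liouville numbers. When it fails, $\zeta(1/2+it,\alpha)/\sqrt{\log T}$ tends to zero in measure along a sequence of $T$, and so cannot have a Gaussian limit.

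The function $f$ has the following explanation. The sum in \eqref{eqn:decomp} resembles a sum of $\varphi(q)$ independent lognormal variables with random phases. This is Derrida's random energy model \cite{derrida} at complex temperature, studied by Derrida, Evans and Speer \cite{des}. If $q=L^\theta$ with $\theta<1$, the sum is governed by its largest terms, which have size about $L^{\sqrt\theta}$. If $\theta>1$, it is governed by its variance. Fyodorov, Hiary and Keating \cite{fhk} predicted a related freezing transition for $\zeta(s)$ on short intervals.

For independent terms, limit laws were found by Ben Arous, Bogachev and Molchanov \cite{bbm} in the real case, and by Kabluchko and Klimovsky \cite{kk} in the complex case. We show that the Hurwitz zeta function obeys such laws just off the critical line.

\begin{theorem}\label{thm:stable}
Fix $\alpha_0>0$ and $0<\gamma<1$, and put $H=L^\gamma$ and $\sigma=1/2+1/H$. Let $a/q\in[\alpha_0,1]$ be a reduced fraction depending on $T$, and suppose that $\log q/\log H\to\vartheta$, where $0<\vartheta<\infty$ and $\vartheta\neq1$. Then there are numbers $B_T=H^{f(\vartheta)+o(1)}$ such that, for $t$ uniform in $[T,2T]$,
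\begin{equation*}
q^{-it}\zeta(\sigma+it,a/q)/B_T
\end{equation*}
converges in distribution to a nondegenerate rotation invariant stable law on $\C$ of index $\min(2,2\sqrt\vartheta)$.
\end{theorem}

The upper bound in Theorem~\ref{thm:main} comes from a mean square in which each character is discarded when its Euler product is unusually large. This kind of truncation is familiar from Harper's work on low moments \cite{harper}. The lower bound is proved off the line, where short Dirichlet polynomials suffice, as in the proof of Selberg's theorem by Radziwi{\l\l} and Soundararajan \cite{rs}. Since the two bounds match, subharmonicity carries the lower bound back to the line. Our use of the Siegel--Walfisz theorem makes the rates of convergence ineffective.

Section~\ref{sec:prelim} collects mean value estimates and introduces a random model. We prove Theorem~\ref{thm:stable} in Section~\ref{sec:stable}, Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Theorem~\ref{thm:fixed} in Section~\ref{sec:fixed}.

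\section{Mean values and the random model}\label{sec:prelim}

We write $\E_T$ and $\PP_T$ for expectation and probability with $t$ uniform in $[T,2T]$. A quantity is \emph{negligible} if it is $O_A(L^{-A})$ for every $A$. All shifts are bounded below by a fixed $\alpha_0>0$. Implied constants may depend on $\alpha_0$ and on other fixed parameters.

We use the mean value theorem of Montgomery and Vaughan \cite{mv}. If $\mu_j$ are distinct real numbers and $\delta_j=\min_{i\neq j}|\mu_i-\mu_j|$, then
\begin{equation}\label{eqn:mv}
\E_T\Big|\sum_ja_je^{i\mu_jt}\Big|^2=\sum_j|a_j|^2\Big(1+O\Big(\frac1{T\delta_j}\Big)\Big).
\end{equation}
We also use two classical approximations. For $1/2\leq\Re s\leq1$ and $T\leq\Im s\leq3T$,
\begin{equation}\label{eqn:long}
\zeta(s,\alpha)=\sum_{0\leq n\leq T}(n+\alpha)^{-s}+O(T^{-1/2}).
\end{equation}
For $s=1/2+it$, $T\leq t\leq2T$ and $T^{1/3}\leq x\leq T^{2/3}$,
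\begin{equation}\label{eqn:afe}
\zeta(s,\alpha)=\sum_{n+\alpha\leq x}(n+\alpha)^{-s}+\mathcal X(s)\sum_{m\leq t/(2\pi x)}\frac{e^{-2\pi im\alpha}}{m^{1-s}}+O(1).
\end{equation}
Here $\mathcal X(s)$, which has modulus one, is the factor in the functional equation of $\zeta(s)$. These are \cite[Theorems 4.11 and 4.13]{titchmarsh} when $\alpha=1$. The proofs apply uniformly in $\alpha$, since the shift only inserts the factors $e^{-2\pi im\alpha}$ in the Poisson summation formula.

\begin{lemma}\label{lem:meansquare}
We have $\E_T|\zeta(1/2+it,\alpha)|^2\ll L$ and
\begin{equation}\label{eqn:difference}
\E_T\left|\zeta\left(\tfrac12+it,\alpha\right)-\zeta\left(\tfrac12+it,\alpha'\right)\right|^2\ll\log(e+T|\alpha-\alpha'|).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eqn:mv} and \eqref{eqn:long}. For the second, let $N=e+T|\alpha-\alpha'|$. The terms $n\leq N$ in \eqref{eqn:long} have mean square $O(\log N)$ for either shift. The remaining terms contribute
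\begin{equation*}
-s\int_{\alpha'}^{\alpha}\sum_{N<n\leq T}(n+u)^{-s-1}\,du
\end{equation*}
to the difference. By \eqref{eqn:mv} and Minkowski's inequality, this has root mean square $\ll T|\alpha-\alpha'|/N\leq1$.
\end{proof}

Let $X(p)$, for $p$ prime, be independent and uniform on the unit circle, and extend $X$ completely multiplicatively. We write $\E$, $\PP$ and $\|\cdot\|_m$ for expectation, probability and the $m$th moment norm in this model. Under $\E_T$ or $\PP_T$, the symbol $X(n)$ stands for $n^{-it}$.

\begin{lemma}\label{lem:transfer}
Fix $0<\gamma<1$, and put $c=(1-\gamma)/4$ and $Y=\exp(L^\gamma\lambda^2)$. Let $R=\Re\sum_{n\leq Y}b_nX(n)$, where $b_n$ is supported on prime powers and $b_n\ll L^cn^{-1/2}$. Let $D_1,D_2$ be sums of the form $\sum_{n\leq T^{3/4}}d_nX(n)$ with $|d_n|\leq n^{-1/2}$. Then
\begin{equation*}
\E_T\big[D_1\ov{D_2}e^{iR}\big]-\E\big[D_1\ov{D_2}e^{iR}\big]
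\end{equation*}
is negligible.
\end{lemma}

\begin{proof}
Let $M=2\lfloor L^{3c}\rfloor$, so that $(LY)^M=T^{o(1)}$, and write
\begin{equation*}
e^{iR}=\sum_{j<M}\frac{(iR)^j}{j!}+O\Big(\frac{R^M}{M!}\Big).
\end{equation*}
For $j\leq M$ we have $|R|^j\leq T^{o(1)}$, and distinct frequencies occurring in $D_1R^j$ and $D_2$ are $T^{-3/4-o(1)}$ apart. By \eqref{eqn:mv} and polarization, the two expectations of $D_1\ov{D_2}R^j$ differ by at most $T^{-1/4+o(1)}$. The same holds for $|D_i|^2R^M$.

It remains to bound $\E|D_i|^2R^M/M!$. We have $\|D_i\|_4\ll L$. Khintchine's inequality for the primes, with the trivial bound for higher prime powers, gives $\|R\|_{2M}\ll L^c\lambda\sqrt M$. Hence the remainder is $\ll L^2(O(L^c\lambda/\sqrt M))^M$, which is negligible.
\end{proof}

\begin{lemma}\label{lem:smooth}
Fix $c>0$ and $d\geq1$. Suppose that the characteristic functions of two random vectors $V,V'$ in $\R^d$ differ negligibly for $|\xi|\leq L^c$, and that $\PP(|V'|>\lambda^2)$ is negligible. If $G$ and its derivatives of each fixed order are $O(1)$, then $\E G(V)-\E G(V')$ is negligible.
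\end{lemma}

\begin{proof}
Let $w$ be a smooth cutoff equal to $1$ for $|x|\leq\lambda^2$ and to $0$ for $|x|\geq2\lambda^2$. Fourier inversion proves the claim for $Gw$ and for $w$. The claim for $w$ shows that $G(1-w)$ contributes negligibly for both vectors.
\end{proof}

Every character below has modulus $L^{O(1)}$. By the Siegel--Walfisz theorem and partial summation, we may choose $y=\exp(L^{o(1)})$, with $y\geq\exp(\lambda^2)$, such that
\begin{equation}\label{eqn:sw}
\Big|\sum_{y<p\leq z}\frac{\chi(p)}{p^s}\Big|\leq e^{-\lambda^2}
\end{equation}
for all such nonprincipal $\chi$, all $z$, and all $s$ with $\Re s\geq1$ and $|s|\leq3$. Indeed, $y=\exp(L^\delta)$ works for each fixed $\delta>0$ once $T$ is large, and we let $\delta$ tend to zero slowly.

For $p>y$ and $u,v\ll L$, Taylor expansion gives
\begin{equation}\label{eqn:local}
\E\exp\Big(\frac{uX(p)+v\ov{X(p)}}{\sqrt p}\Big)=\exp\Big(\frac{uv}p+O\big(L^3p^{-3/2}\big)\Big).
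\end{equation}
This remains true if the exponent also contains the higher terms in the logarithms of boundedly many Euler factors, because $\E X(p)^{\pm2}=0$. The sum of the error terms over $p>y$ is negligible.

\section{Proof of Theorem~\ref{thm:stable}}\label{sec:stable}

Put $Y=\exp(H\lambda^2)$, and for $\chi\bmod q$ define
\begin{equation*}
P_\chi=\sum_{p^j\leq Y}\frac{\chi(p^j)X(p^j)}{jp^{j\sigma}},\qquad F_\chi=\prod_{p\leq y}\Big(1-\frac{\chi(p)X(p)}{p^\sigma}\Big)^{-1}.
\end{equation*}
For bounded real $w$ we have $\E|F_\chi|^w\ll(\log y)^{O(1)}=L^{o(1)}$. We begin by showing that the small primes average out over the characters.

\begin{lemma}\label{lem:small}
Let $\mathfrak m(w)=\E|F_\chi|^w$, which does not depend on $\chi$. For each fixed $m\geq2$ there is $\delta>0$ such that, uniformly for bounded complex $w$,
\begin{equation*}
\Big\|\frac1{\varphi(q)}\sum_\chi|F_\chi|^w-\mathfrak m(w)\Big\|_m\ll L^{-\delta},\qquad\Big\|\sum_\chi\ov\chi(a)F_\chi\Big\|_m\leq q^{1/2}L^{o(1)}.
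\end{equation*}
\end{lemma}

\begin{proof}
In this proof all summation variables are $y$-smooth and coprime to $q$. For fixed $C$ and any $b$, we claim that
\begin{equation}\label{eqn:ap}
\sum_{\substack{n\equiv b\ (q)\\ n\geq\alpha_0q}}\frac{\tau(n)^C}n\leq\frac{L^{o(1)}}q.
\end{equation}
For $C=0$, the terms $n\leq y^{\lambda^2}$ contribute $O(\lambda^2\log y/q)$, and the rest are negligible by Rankin's trick. The general case follows by H\"older's inequality, since $\sum_n\tau(n)^{C'}/n=L^{o(1)}$ for every fixed $C'$.

Let $d(n)$ be the coefficients of $\zeta(s)^{w/2}$, so that $|d(n)|\leq\tau_l(n)$ for some fixed $l$. Orthogonality gives
\begin{equation*}
\frac1{\varphi(q)}\sum_\chi|F_\chi|^w=\sum_{n\equiv n'\ (q)}\frac{d(n)d(n')}{(nn')^\sigma}X(n)\ov{X(n')}.
\end{equation*}
The terms $n=n'$ sum to $\mathfrak m(w)$. After collecting terms, the coefficient of $X(n)\ov{X(n')}$ with $(n,n')=1$ is at most $L^{o(1)}\tau_l(n)\tau_l(n')/\sqrt{nn'}$. If $n\neq n'$ are congruent, then the larger exceeds $q$. So the variance is at most $L^{o(1)}/q$ by \eqref{eqn:ap}. Every higher moment is at most $L^{o(1)}$, and the first claim follows by interpolation.

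For the second claim, the sum equals $\varphi(q)\sum_{n\equiv a\,(q)}X(n)n^{-\sigma}$. We apply \eqref{eqn:ap} together with the inequality
\begin{equation*}
\Big\|\sum_nb_nX(n)\Big\|_{2l}^2\leq\sum_n|b_n|^2\tau_l(n),
\end{equation*}
which follows from Cauchy--Schwarz and the submultiplicativity of $\tau_l$.
\end{proof}

\subsection{Reduction to independent terms}

We first claim that $L(\sigma+it,\chi)-e^{P_\chi}$ is negligible outside a set of negligible probability. By Lemmas~\ref{lem:transfer} and~\ref{lem:smooth}, we may assume that $|P_\chi|\leq2\lambda^2$. We may then replace $e^{P_\chi}$ by $\sum_{j\leq\lambda^3}P_\chi^j/j!$.

This is a Dirichlet polynomial $\sum_nb(n)\chi(n)n^{-\sigma-it}$ of length $T^{o(1)}$. Here $0\leq b(n)\leq1$, and $b(n)=1$ whenever $n\leq Y$ and $\Omega(n)\leq\lambda^3$. By \eqref{eqn:long}, $L(\sigma+it,\chi)$ agrees up to a negligible error with a partial sum of length $\asymp qT$. By \eqref{eqn:mv}, the difference of these two polynomials has mean square
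\begin{equation*}
\ll q\sum_{n>Y}n^{-2\sigma}+q\sum_n(3/2)^{\Omega(n)-\lambda^3}n^{-2\sigma}.
\end{equation*}
This is negligible, which proves the claim. By \eqref{eqn:decomp}, it now suffices to study $\sum_\chi\ov\chi(a)e^{P_\chi}$.

Fix $K\geq1$. Let $g(z)=zg_0(|z|)$, where $g_0:[0,\infty)\to[0,1]$ is smooth, compactly supported, and equal to $1$ on $[0,K]$. Let $N_\chi$ be centred circular complex Gaussians, independent of each other and of $X$, with
\begin{equation*}
\E|N_\chi|^2=\nu:=\sum_{y<p\leq Y}p^{-2\sigma}=(1+o(1))\log H.
\end{equation*}
For a number $B>0$ to be chosen, put
\begin{equation*}
W_\chi=\frac{\ov\chi(a)F_\chi e^{N_\chi}}B,\qquad U=\sum_\chi g\Big(\frac{\ov\chi(a)e^{P_\chi}}B\Big),\qquad U^*=\sum_\chi g(W_\chi).
\end{equation*}

\begin{lemma}\label{lem:independent}
For fixed $j,l\geq0$, the difference $\E_T[U^j\ov U^{\,l}]-\E[(U^*)^j\ov{U^*}^{\,l}]$ is negligible.
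\end{lemma}

\begin{proof}
Expanding gives $L^{O(1)}$ terms. Each is a function of boundedly many $P_\chi$, with $\chi$ distinct, whose derivatives of each fixed order are bounded uniformly in $B$. By Lemmas~\ref{lem:transfer} and~\ref{lem:smooth}, we may replace $\E_T$ by $\E$.

Up to an error of negligible mean square, $P_\chi=\log F_\chi+P'_\chi$, where $P'_\chi=\sum_{y<p\leq Y}\chi(p)X(p)p^{-\sigma}$. For distinct $\chi_i$ and $|\xi_i|\leq L$, equations \eqref{eqn:sw} and \eqref{eqn:local} give
\begin{equation*}
\E\exp\Big(i\Re\sum_i\ov{\xi_i}P'_{\chi_i}\Big)=\exp\Big(-\frac\nu4\sum_i|\xi_i|^2\Big)+O_A(L^{-A}).
\end{equation*}
We condition on the $X(p)$ with $p\leq y$. Lemma~\ref{lem:smooth} then lets us replace each $P'_\chi$ by $N_\chi$.
\end{proof}

Given $X$, the terms of $U^*$ are independent and bounded. Write
\begin{equation*}
m_\chi^{j,l}=\E\big[g(W_\chi)^j\ov{g(W_\chi)}^{\,l}\ \big|\ X\big]\qquad(j+l\geq1).
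\end{equation*}
The $(j,l)$ conditional cumulant of $U^*$ equals $\sum_\chi m_\chi^{j,l}$, with an error bounded by finitely many sums $O(\sum_\chi|m_\chi^{j',l'}|^2)$. We shall show that these errors tend to zero and that each $\sum_\chi m_\chi^{j,l}$ tends to a constant. Both limits will hold in every norm $\|\cdot\|_m$. Since moments are polynomials in cumulants, this determines the limiting moments of $U^*$, and hence those of $U$.

\subsection{The case \texorpdfstring{$\vartheta>1$}{theta > 1}}

Take $B^2=\varphi(q)\mathfrak m(2)e^\nu=H^{\vartheta+1+o(1)}$, and fix $c$ with $2<c<\min(3,2\vartheta)$. In every norm $\|\cdot\|_m$,
\begin{equation}\label{eqn:lyapunov}
\sum_\chi\E\big[|W_\chi|^c\mid X\big]\leq qB^{-c}e^{\nu c^2/4}L^{o(1)}=H^{(c-2)(c-2\vartheta)/4+o(1)}\to0.
\end{equation}
For $j+l\geq3$ we have $g(z)^j\ov{g(z)}^{\,l}\ll|z|^c$, so the corresponding sums tend to zero. For $j+l\leq2$ we may replace $g(z)$ by $z$, at the cost of $O(|z|^c)$.

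Now $\E e^{N_\chi}=\E e^{2N_\chi}=1$, $\E|e^{N_\chi}|^2=e^\nu$ and $q/B^2=H^{-1+o(1)}$. Therefore Lemma~\ref{lem:small} gives
\begin{equation*}
\sum_\chi m_\chi^{1,0}\to0,\qquad\sum_\chi m_\chi^{2,0}\to0,\qquad\sum_\chi m_\chi^{1,1}\to1.
\end{equation*}
The same formulas show that $\sum_\chi|m_\chi^{j,l}|^2\to0$. Hence $U$ converges to a standard complex Gaussian.

The argument of Lemma~\ref{lem:independent} also applies to a smooth radial function which vanishes for $|z|\leq K/2$ and equals $1$ for $|z|\geq K$. Combined with \eqref{eqn:lyapunov}, it shows that $\PP_T(\max_\chi|e^{P_\chi}|>KB)\to0$. So the truncation has no effect in the limit. The theorem follows in this case, with $B_T=Bq^\sigma/\varphi(q)=H^{1/2+o(1)}$.

\subsection{The case \texorpdfstring{$\vartheta<1$}{theta < 1}}

For real $w$, put $\Phi(w)=\log\mathfrak m(w)+\nu w^2/4$. The function $\log\mathfrak m$ is convex and is $o(\lambda)$ on bounded intervals, so its derivative is also $o(\lambda)$ there. We may therefore choose $c=c_0+o(1)$, where $c_0=2\sqrt\vartheta$, and then $B$, so that
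\begin{equation*}
c\Phi'(c)-\Phi(c)=\log\frac{\varphi(q)}{\sqrt{\pi\nu}},\qquad\log B=\Phi'(c).
\end{equation*}
Then $B=H^{\sqrt\vartheta+o(1)}$ and
\begin{equation}\label{eqn:saddle}
\varphi(q)\mathfrak m(c)B^{-c}e^{\nu c^2/4}=\sqrt{\pi\nu}.
\end{equation}
Also $\mathfrak m(c)\geq1$, by Jensen's inequality.

Let $\widetilde G(w)=\int_0^\infty(rg_0(r))^{j+l}r^{-w-1}\,dr$ for $\Re w<j+l$. It decays rapidly on vertical lines. By Mellin inversion, for any $c'<j+l$,
\begin{equation}\label{eqn:mellin}
m_\chi^{j,l}=\frac{u_\chi^{j-l}}{2\pi i}\int_{(c')}\widetilde G(w)\Big(\frac{|F_\chi|}B\Big)^we^{\nu(w^2-(j-l)^2)/4}\,dw,
\end{equation}
where $u_\chi=\ov\chi(a)F_\chi/|F_\chi|$. There are three cases.

\begin{itemize}
\item If $j+l=1$, take $\sqrt\vartheta<c'<1$. Then $\sum_\chi|m_\chi^{j,l}|$ has norm at most $qB^{-c'}L^{o(1)}$, which tends to zero.

\item If $j+l\geq2$ and $j\neq l$, take $c'=c$. By \eqref{eqn:saddle}, the same norm is at most $e^{-\nu/4}L^{o(1)}$, which tends to zero.

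\item If $j=l$, take $w=c+i\tau$ and sum over $\chi$. The range $|\tau|>1$ contributes $e^{-\nu/4}L^{o(1)}$. In the range $|\tau|\leq1$, Lemma~\ref{lem:small} lets us replace $\sum_\chi|F_\chi|^w$ by $\varphi(q)\mathfrak m(w)$.
\end{itemize}

To finish the last case, weight the random model by $|F_\chi|^c/\mathfrak m(c)$. The $X(p)$ remain independent. So $\log|F_\chi|$ has mean $\log B-\nu c/2$ and variance $O(\log\log y)=o(\nu)$. It follows that
\begin{equation*}
\frac{\mathfrak m(c+i\tau)}{\mathfrak m(c)}B^{-i\tau}e^{i\nu c\tau/2}=1+o(\nu\tau^2).
\end{equation*}
By \eqref{eqn:saddle},
\begin{equation*}
\sum_\chi m_\chi^{j,j}=\frac{\sqrt{\pi\nu}}{2\pi}\int_{-1}^1\widetilde G(c+i\tau)e^{-\nu\tau^2/4}\big(1+o(\nu\tau^2)\big)\,d\tau+o(1)\to\widetilde G(c_0).
\end{equation*}
In all three cases $|m_\chi^{j,l}|\leq q^{-1}L^{o(1)}|F_\chi|^{c'}$, so $\sum_\chi|m_\chi^{j,l}|^2\to0$.

Let $\Pi$ be the measure $r^{-c_0-1}\,dr\,d\phi/2\pi$ on $\C$, in polar coordinates. The limiting cumulants that we have found are those of the law with characteristic function
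\begin{equation*}
\exp\int_\C\big(\cos\Re(\ov\xi g(z))-1\big)\,d\Pi(z).
\end{equation*}
Since $g$ is bounded, this law has exponential moments. Hence $U$ converges to it. As $K\to\infty$, the characteristic function tends to $\exp(-C|\xi|^{c_0})$ for some $C>0$.

Finally, apply the computation for $j=l$ to the radial step function used in the case $\vartheta>1$, whose Mellin transform converges for $\Re w>0$. It gives
\begin{equation*}
\limsup_{T\to\infty}\PP_T\Big(\max_\chi|e^{P_\chi}|>KB\Big)\leq\int_{K/2}^\infty r^{-c_0-1}\,dr.
\end{equation*}
Letting $K\to\infty$ proves the theorem, with $B_T=Bq^\sigma/\varphi(q)=H^{\sqrt\vartheta-\vartheta/2+o(1)}$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The upper bound}

The main step is the following estimate for a sum over characters.

\begin{proposition}\label{prop:upper}
Fix $0<\eps<1$. Let $r=L^{k^2}$ be a positive integer, where $0\leq k\leq1$, and let $|c_\chi|\leq1$ for $\chi\bmod r$. Let $v:[0,\infty)\to[0,1]$ be smooth and supported in $[0,3/4]$, with derivatives of each fixed order $O(1)$. Put
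\begin{equation*}
D_\chi=\sum_n\frac{\chi(n)X(n)}{\sqrt n}\,v\Big(\frac{\log n}L\Big).
\end{equation*}
Then
\begin{equation*}
\PP_T\Big(\Big|\sum_{\chi\bmod r}c_\chi D_\chi\Big|>L^{k+2\eps}\Big)\ll L^{-\eps^2/2}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $z=\exp(L^{1-\eps})$ and $b=(k+\eps)\lambda$, and put
\begin{equation*}
R_\chi=\Re\sum_{y<p\leq z}\frac{\chi(p)X(p)}{\sqrt p},\qquad\mu=\sum_{y<p\leq z}\frac1p=(1-\eps+o(1))\lambda.
\end{equation*}
In the random model, $\E e^{uR_\chi}\leq e^{\mu u^2/4}$ for real $u$. By Lemmas~\ref{lem:transfer} and~\ref{lem:smooth},
\begin{equation}\label{eqn:rare}
\PP_T\Big(\max_\chi|R_\chi|>b\Big)\leq2re^{-(b-1)^2/\mu}+O(L^{-1})\ll L^{-\eps^2/2}.
\end{equation}

Let $\psi:\R\to[0,1]$ be smooth, with derivatives of each fixed order $O(1)$, equal to $1$ on $[-b,b]$ and to $0$ outside $[-b-1,b+1]$. Then $\widehat\psi(\tau)\ll_A\lambda(1+|\tau|)^{-A}$. By \eqref{eqn:rare} and Chebyshev's inequality, it suffices to prove
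\begin{equation}\label{eqn:truncated}
\E_T\Big|\sum_\chi c_\chi D_\chi\psi(R_\chi)\Big|^2\leq L^{2k+3\eps+o(1)}.
\end{equation}
Fourier inversion and Lemma~\ref{lem:transfer} allow us to replace $\E_T$ by $\E$.

Extend $e^uv(u)$ to a smooth compactly supported function on $\R$, and write it as $\int h(\xi)e^{-i\xi u}\,d\xi$. Then $h$ decays rapidly, and in the random model
\begin{equation*}
D_\chi=\int_\R h(\xi)Z_\chi\Big(\frac12+\frac{1+i\xi}L\Big)\,d\xi,\qquad Z_\chi(s)=\prod_p\Big(1-\frac{\chi(p)X(p)}{p^s}\Big)^{-1}.
\end{equation*}
The range $|\xi|>L^\eps$ is negligible. By Minkowski's inequality, it is enough to prove \eqref{eqn:truncated} with $Z_\chi(s)$ in place of $D_\chi$, where $s=1/2+(1+i\xi)/L$ and $|\xi|\leq L^\eps$.

Expand the square. By independence and Cauchy--Schwarz, the primes outside $(y,z]$ contribute to each term a factor of modulus at most $L^{\eps+o(1)}$. Let $Z'_\chi$ be the product over $y<p\leq z$. For these primes $p^{1/2-s}=1+O(\log p/\log z)$, and so
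\begin{equation*}
\mu':=\sum_{y<p\leq z}p^{-1/2-s}=\mu+O(1).
\end{equation*}

If $\chi\neq\chi'$ and $|\tau|,|\tau'|\leq L$, then \eqref{eqn:sw} and \eqref{eqn:local} give
\begin{equation*}
\E\Big[Z'_\chi\ov{Z'_{\chi'}}e^{i\tau R_\chi+i\tau'R_{\chi'}}\Big]=\exp\Big(\frac{i\tau\mu'+i\tau'\ov{\mu'}}2-\frac{\mu(\tau^2+\tau'^2)}4+o(1)\Big)\ll1.
\end{equation*}
By Fourier inversion, the off-diagonal terms contribute at most $r^2L^{\eps+o(1)}$. This is acceptable because $r\leq L^k$.

On the diagonal we use $\psi(x)^2\leq e^{(2k-2)(x-b-1)}$. By \eqref{eqn:local},
\begin{equation*}
\E\Big[|Z'_\chi|^2e^{(2k-2)R_\chi}\Big]\ll\exp\Big(\sum_{y<p\leq z}\frac{|p^{1/2-s}+k-1|^2}p\Big)\ll L^{k^2}.
\end{equation*}
So the diagonal contributes at most
\begin{equation*}
rL^{k^2+(2-2k)(k+\eps)+\eps+o(1)}\leq L^{2k+3\eps+o(1)}.
\end{equation*}
This proves \eqref{eqn:truncated}.
\end{proof}

We now deduce that if $a/q$ is reduced and bounded away from zero, and $q=L^\theta\leq L$, then
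\begin{equation}\label{eqn:rationalupper}
\left|\zeta\left(\tfrac12+it,a/q\right)\right|\leq L^{f(\theta)+3\eps}\quad\text{for almost all }t.
\end{equation}
In \eqref{eqn:afe}, replace the cutoff $t/(2\pi x)$ by $T/x$. Expanding the square and integrating term by term shows that the error has mean square $O(1)$. The first sum in \eqref{eqn:afe} equals
\begin{equation*}
\frac{q^s}{\varphi(q)}\sum_{\chi\bmod q}\ov\chi(a)\sum_{n\leq qx}\frac{\chi(n)}{n^s}.
\end{equation*}
Sorting by $d=(m,q)$, the complex conjugate of the second sum equals
\begin{equation*}
\sum_{dr=q}\frac{d^{-s}}{\varphi(r)}\sum_{\chi\bmod r}\mathcal G(\ov\chi)\chi(a)\sum_{n\leq T/(dx)}\frac{\chi(n)}{n^s},
\end{equation*}
where the Gauss sums satisfy $|\mathcal G(\ov\chi)|\leq\sqrt r$.

Average over $\log x/L\in[1/3,2/3]$ against a fixed smooth probability density supported in that interval. Each inner sum becomes a sum $D_\chi$ as in Proposition~\ref{prop:upper}. There are $L^{o(1)}$ divisors $r$ of $q$. Hence, for almost all $t$, every $r=L^{k^2}$ contributes at most
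\begin{equation*}
r^{-1/2}L^{k+2\eps+o(1)}=L^{f(k^2)+2\eps+o(1)}.
\end{equation*}
Since $f$ is nondecreasing, \eqref{eqn:rationalupper} follows.

Now let $\alpha$ be arbitrary and write $\kappa=\kappa(T,\alpha)$. If $\kappa\geq1/2-2\eps$, then Lemma~\ref{lem:meansquare} gives $|\zeta(1/2+it,\alpha)|\leq L^{\kappa+3\eps}$ for almost all $t$. Otherwise, choose $a/q$ for which the maximum in \eqref{def:kappa} is at most $\kappa+\eps$. Then $q\leq L$ and $a/q=\alpha+o(1)$. By \eqref{eqn:difference} and \eqref{eqn:rationalupper}, we have $|\zeta(1/2+it,\alpha)|\leq L^{\kappa+5\eps}$ for almost all $t$. As $\eps$ is arbitrary, this proves the upper bound in Theorem~\ref{thm:main}.

\subsection{Shifts far from rationals with small denominator}

For these shifts, a fourth moment gives the lower bound that we need off the line.

\begin{lemma}\label{lem:far}
Fix $0<\gamma<\gamma'<1$, and put $H=L^\gamma$ and $\sigma=1/2+1/H$. Suppose that $|\alpha-a/q|\geq\exp(L^{\gamma'})/T$ for all fractions with $q\leq L^{10}$. Then for each fixed $K\geq1$,
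\begin{equation*}
\PP_T\Big(\max_{0\leq u\leq K/H}|\zeta(\sigma+it+iu,\alpha)|<\tfrac13\sqrt H\Big)\ll\frac1K+o(1),
\end{equation*}
where the implied constant depends only on $\alpha_0$.
\end{lemma}

\begin{proof}
Let $Y=\exp(H\lambda^2)$ and $S(t)=\sum_{0\leq n\leq Y}(n+\alpha)^{-\sigma-it}$. By \eqref{eqn:mv} and \eqref{eqn:long}, the difference $\zeta(\sigma+it,\alpha)-S(t)$ has negligible mean square. Write
\begin{equation*}
\frac HK\int_0^{K/H}|S(t+u)|^2\,du=\sum_{m,n}w(m,n)\Big(\frac{n+\alpha}{m+\alpha}\Big)^{it},
\end{equation*}
where
\begin{equation*}
|w(m,n)|\leq\frac1{(m+\alpha)^\sigma(n+\alpha)^\sigma}\min\Big(1,\frac{2H}{K|\log\frac{n+\alpha}{m+\alpha}|}\Big).
\end{equation*}
The terms $m=n$ sum to $(1/2+o(1))H$. By Chebyshev's inequality, it suffices to show that the other terms have mean square $O(H^2/K)$.

Expand this mean square as a sum over $m\neq n$ and $m'\neq n'$. We have
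\begin{equation*}
(n+\alpha)(m'+\alpha)-(m+\alpha)(n'+\alpha)=h_1+\alpha h_2,
\end{equation*}
where $h_1=nm'-mn'$ and $h_2=n+m'-m-n'$. Integrating in $t$ shows that the terms with $|h_1+\alpha h_2|\geq Y^{10}/T$ contribute $o(1)$. If $h_1=h_2=0$, then $(m,n)=(m',n')$. These terms contribute
\begin{equation*}
\sum_{m\neq n}|w(m,n)|^2\ll H(H/K+1).
\end{equation*}

In every remaining term $h_2\neq0$. The reduced form $a/q$ of $-h_1/h_2$ then satisfies $q\leq2Y$ and $|\alpha-a/q|<Y^{10}/T$. There is at most one such fraction. It has $a\gg q$, and by hypothesis $q>L^{10}$. So these terms contribute
\begin{equation*}
\ll q^2\sum\frac1{n_1n_2},
\end{equation*}
where the sum is over $n_1n_2=n_3n_4$ with $n_i\equiv a\pmod q$, $n_i\leq T$ and $\{n_1,n_2\}\neq\{n_3,n_4\}$.

Write $(n_1,n_2,n_3,n_4)=(uv,u'v',uv',u'v)$. Then $u\equiv u'$ and $v\equiv v'$ modulo $q$, while $u\neq u'$ and $v\neq v'$. By symmetry we may assume that $u<u'$ and $v<v'$. The sums of $1/u'$ and of $1/v'$ are each $O(L/q)$, so the contribution is
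\begin{equation*}
\ll L^2\sum_{\substack{u,v\leq T\\ uv\equiv a\ (q)}}\frac1{uv}\ll L^2\Big(\frac{L^2}q+\sum_{\substack{n\leq q^2\\ n\equiv a\ (q)}}\frac{\tau(n)}n\Big)\ll\frac{L^4}q+\frac{L^2}{\sqrt q}=o(1).
\end{equation*}
Here the term $L^2/q$ accounts for the pairs with $\max(u,v)>q$.
\end{proof}

\subsection{The lower bound}

It suffices to show that every sequence of pairs $(T,\alpha)$ with $T\to\infty$ has a subsequence along which the lower bound holds. We therefore pass to subsequences freely. The next lemma carries a lower bound back to the critical line.

\begin{lemma}\label{lem:descent}
Let $\kappa_0\geq0$ be fixed, and assume the following.
\begin{enumerate}
\item For every $\eps>0$, we have $|\zeta(1/2+it,\alpha)|\leq L^{\kappa_0+\eps}$ for almost all $t$.
\item There is a constant $C$ such that for every $\delta>0$ we can choose $H=H(T)\geq2/5$ with
\begin{equation*}
\PP_T\Big(\max_{0\leq u\leq K/H}\left|\zeta\left(\tfrac12+\tfrac1H+it+iu,\alpha\right)\right|<L^{\kappa_0-\delta}\Big)\leq\frac CK+o(1)
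\end{equation*}
for every fixed $K\geq1$.
\end{enumerate}
Then for every $\eps>0$, we have $|\zeta(1/2+it,\alpha)|\geq L^{\kappa_0-\eps}$ for almost all $t$.
\end{lemma}

\begin{proof}
Let $\Delta(t)=\lambda^{-1}\log|\zeta(1/2+it,\alpha)|-\kappa_0$, with positive and negative parts $\Delta^+$ and $\Delta^-$. Lemma~\ref{lem:meansquare} gives $\PP_T(\Delta>x)\ll L^{1-2x}$. Together with (1), this shows that $\E_T\Delta^+=o(1)$.

Let $Q(u)=H/(\pi(1+H^2u^2))$ be the Poisson kernel. We have $\Delta^+(u)\ll\log(2+|u|)$ for all $u$. Splitting the convolution at distance $\sqrt T$ therefore gives
\begin{equation}\label{eqn:plus}
\E_T[Q*\Delta^+]=o(1).
\end{equation}

The function $\zeta(s,\alpha)(s-1)/(s+1)$ is holomorphic and of polynomial growth in $\Re s\geq1/2$. So the logarithm of its modulus is at most the Poisson integral of its boundary values. If $t_0\geq T$ and $|\zeta(1/2+1/H+it_0,\alpha)|\geq L^{\kappa_0-\delta}$, we conclude that
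\begin{equation*}
Q*\Delta^-(t_0)\leq Q*\Delta^+(t_0)+\delta+o(1).
\end{equation*}
Translating $Q$ by at most $K/H$ changes it by a factor $O(K^2)$. Hence, for $t$ outside the exceptional set in (2),
\begin{equation*}
H\int_{t-1/H}^{t+1/H}\Delta^-(u)\,du\ll K^4\,Q*\Delta^+(t)+K^2\delta+o(1).
\end{equation*}
Up to $o(1)$, the probability $\PP_T(\Delta<-\eps)$ is the average over $t$ of the proportion of $[t-1/H,t+1/H]$ on which $\Delta<-\eps$. By Markov's inequality and \eqref{eqn:plus}, it is at most
\begin{equation*}
C/K+O(K^2\delta/\eps)+o(1).
\end{equation*}
We choose $K$ large and then $\delta$ small.
\end{proof}

We first treat rational shifts. Suppose that $a/q$ is bounded away from zero and that $\log q/\lambda\to\theta\in(0,\infty)$. We claim that, for every $\eps>0$,
\begin{equation}\label{eqn:rationallower}
\left|\zeta\left(\tfrac12+it,a/q\right)\right|\geq L^{f(\theta)-\eps}\quad\text{for almost all }t.
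\end{equation}
We apply Lemma~\ref{lem:descent} with $\kappa_0=f(\theta)$. Hypothesis (1) holds because $\kappa(T,a/q)\leq f(\theta)+o(1)$. For (2), take $\gamma\in(0,1)$ with $\gamma\neq\theta$. The limit law in Theorem~\ref{thm:stable} has no atom at zero, so
\begin{equation*}
\left|\zeta\left(\tfrac12+L^{-\gamma}+it,a/q\right)\right|\geq L^{\gamma f(\theta/\gamma)-o(1)}
\end{equation*}
for almost all $t$. Since $\gamma f(\theta/\gamma)\to f(\theta)$ as $\gamma\to1$, this gives (2), and \eqref{eqn:rationallower} follows.

Now let $\alpha$ be arbitrary, and assume that $\kappa(T,\alpha)\to\kappa_0$. Hypothesis (1) of Lemma~\ref{lem:descent} holds by the upper bound. If $\kappa_0=0$, then (2) holds with $H=2/5$, because
\begin{equation*}
|\zeta(3+it,\alpha)|\geq(2-\zeta(3))\alpha^{-3}\geq\tfrac12.
\end{equation*}
So suppose that $\kappa_0>0$. After passing to a subsequence, one of the following holds.

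\begin{itemize}
\item For every $0<\gamma'<2\kappa_0$, the hypothesis of Lemma~\ref{lem:far} holds for all large $T$. Taking $\gamma$ close to $2\kappa_0$ in that lemma gives (2), and Lemma~\ref{lem:descent} applies.

\item For some fixed $0<\gamma'<2\kappa_0$, there are reduced fractions with $q\leq L^{10}$ and $|\alpha-a/q|<\exp(L^{\gamma'})/T$. We may assume that $\log q/\lambda\to\theta$. Since $\gamma'/2<\kappa_0$, the definition \eqref{def:kappa} forces $f(\theta)\geq\kappa_0$, and in particular $\theta>0$. By \eqref{eqn:difference}, replacing $a/q$ by $\alpha$ causes an error of root mean square $O(L^{\gamma'/2})$. The lower bound for $\alpha$ now follows from \eqref{eqn:rationallower}.
\end{itemize}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}

Write $\omega=\omega(\alpha)$ and fix $\eps>0$. If $T$ is large and $\kappa(T,\alpha)<1/2-\eps$, then the infimum in \eqref{def:kappa} comes from a fraction with
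\begin{equation}\label{eqn:good}
q\leq L,\qquad|\alpha-a/q|\leq T^{-1+o(1)}.
\end{equation}
Such a fraction is unique. Moreover, the fractions belonging to $T$ and to any $T'\in[T,2T]$ coincide when both exist. If one existed for every large $T$, then $\alpha$ would be rational. Hence $\limsup\kappa(T,\alpha)=1/2$.

In \eqref{eqn:good} we have $q\to\infty$ and $\log\log(1/\|q\alpha\|)\geq\lambda-o(1)$. The definition of $\omega$ therefore gives $\liminf\kappa(T,\alpha)\geq f(1/\omega)$. This determines the lower limit when $\omega\leq1$.

If $\omega>1$, take reduced fractions $a/q$ along which the upper limit defining $\omega$ is attained, and put $T=1/|\alpha-a/q|$. Then $\log q/\lambda\to1/\omega$, while the second term in \eqref{def:kappa} tends to zero. So $\liminf\kappa(T,\alpha)=f(1/\omega)$ in this case too.

The function $\kappa(T,\alpha)$ is continuous in $T$, being the infimum of a locally equicontinuous family. Its limit points therefore fill the interval $[f(1/\omega),1/2]$. Finally, $f(1/\omega)=1/2$ exactly when $\omega\leq1$, and the last assertion follows from Theorem~\ref{thm:main}.

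\end{document}
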